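\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\z}{\zeta}
\newcommand{\F}{\mathcal F}
\newcommand{\Hm}{\mathcal H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Functionals of minimal surface type with rough coefficients]
{Sharp gradient estimate for functionals of minimal surface type with rough coefficients}
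\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(x,p)$ be an integrand of minimal surface type which is Lipschitz in $x$. The classical gradient estimates for minimizers of $\int F(x,Du)$ require two derivatives of $F$ in $x$, while an example of Giaquinta-Modica-Sou\v cek shows that $C^{1,\beta}$ coefficients do not suffice for any $\beta<1$. We find the exact threshold in every dimension. Among integrands whose recession function is of class $C^{1,\om}$ in $x$, all bounded $BV$ minimizers are locally Lipschitz if and only if $\int_0^1(t\om(t))^{-1/2}dt=\infty$. This follows from a gradient estimate which is optimal for every such $\om$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be an open set in $\R^n$ with $n\ge2$. We consider the variational integral
\begin{equation}\label{Fu}
\F(u)=\int F(x,Du)\,dx
\end{equation}
for scalar functions $u$ on $\Om$, where $F$ behaves in $p$ like $\br p:=\sqrt{1+|p|^2}$. The model is
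\begin{equation}\label{model}
F(x,p)=\sqrt{\kappa(x)+g^{ij}(x)p_ip_j}
\end{equation}
with $\kappa>0$ and $(g^{ij})>0$. It includes the area of a graph over a Riemannian manifold, with or without a weight. Since $F$ grows linearly, $\F$ has to be minimized in $BV$. For $V\Subset\Om$ one sets
$$\F(u,V)=\int_VF(x,D^au)\,dx+\int_VF^\infty\Big(x,\frac{dD^su}{d|D^su|}\Big)\,d|D^su|,$$
where $Du=D^au\,dx+D^su$ is the Lebesgue decomposition and $F^\infty(x,\xi)=\lim_{t\to\infty}F(x,t\xi)/t$ is the recession function. By a \emph{minimizer} we mean a locally bounded $u\in BV_{loc}(\Om)$ with $\F(u,V)\le\F(\tilde u,V)$ whenever $V\Subset\Om$ is open and $\tilde u-u\in BV(V)$ has compact support in $V$.

For the area integrand, the interior gradient estimate is due to Finn \cite{Fi} in the plane and to Bombieri-De Giorgi-Miranda \cite{BDM} in general. Ladyzhenskaya-Ural'tseva \cite{LU} and Simon \cite{Si} extended it to large classes of equations with variable coefficients (see also \cite{Tr,K} for prescribed mean curvature). In 1979, Giaquinta-Modica-Sou\v cek \cite{GMS} deduced the regularity of $BV$ minimizers from \cite{LU}, and showed that it can be lost for slightly rougher coefficients. A special case of their results reads as follows.

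\begin{theorem}[\cite{LU,GMS}]\label{classical}
Let $F(x,p)=\sqrt{1+\alpha(x)|p|^2}$ with $\alpha>0$. If $\alpha\in C^2$, then every minimizer is locally Lipschitz. If $\alpha(x)=1+x_1^2\log^4(2/|x_1|)$, then there is a discontinuous minimizer.
\end{theorem}

The coefficient in the second statement belongs to $C^{1,\beta}$ for all $\beta<1$ and to $W^{2,q}$ for all $q<\infty$. So there is no Schauder theory for \eqref{Fu} in the usual sense; see \cite{Bi,DF1} for discussions of this example.

Let us recall what is known around Theorem \ref{classical}. De Filippis-Mingione \cite{DM1,DM2} established Schauder estimates for nonuniformly elliptic functionals of polynomial and of nearly linear growth, whose ellipticity is much better than that of the area. Recently, De Filippis \cite{DF2} and Gmeineder \cite{Gm} showed that the ellipticity of the area integrand is itself a sharp threshold for regularity. In one variable, where the equation can be integrated, L\'opez-G\'omez and Omari \cite{LO1,LO2} gave optimal integral criteria for the regularity of curves of prescribed curvature, and related them to the strong maximum principle. In higher dimensions, the gradient estimates for \eqref{Fu} that we know of all come from differentiating the Euler equation, and they depend on a bound for $F_{xxp}$. The amount of smoothness in $x$ that is really needed has, to our knowledge, remained undetermined since \cite{GMS}. We determine it here.

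Put $G(p)=D^2\br p=\br p^{-1}\big(I-\br p^{-2}p\otimes p\big)$. Let $F$ be continuous on $\Om\times\R^n$ and $C^2$ in $p$. We call $F$ \emph{of minimal surface type} if there is $L\ge1$ such that for all $x,y\in\Om$ and $p\in\R^n$
\begin{equation}\label{F1}
\begin{gathered}
L^{-1}G(p)\le F_{pp}(x,p)\le LG(p),\qquad F_{pp}(x,p)-F_{pp}(y,p)\le L|x-y|G(p),\\
|F_p(x,0)|\le L,\qquad|F_p(x,0)-F_p(y,0)|\le L|x-y|.
\end{gathered}
\end{equation}
This holds for $F(x,p)=\Phi(x,-p,1)$ whenever $\Phi(x,\cdot)$ is a uniformly elliptic parametric integrand on $\R^{n+1}$ whose first and second derivatives on the unit sphere are bounded and Lipschitz in $x$. Neither symmetry nor closeness to the area is required.

A \emph{modulus} is a continuous, concave, nondecreasing function $\om$ on $[0,\infty)$ with $\om(0)=0$ and $\om(1)=1$. Beyond \eqref{F1}, we make an assumption on the recession function only: for each $\xi\ne0$, the map $F^\infty_\xi(\cdot,\xi)$ is $C^1$ and
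\begin{equation}\label{F2}
|F^\infty_{x\xi}(x,\xi)-F^\infty_{x\xi}(y,\xi)|\le L\om(|x-y|)\qquad\text{for all }x,y\in\Om.
\end{equation}
For \eqref{model}, conditions \eqref{F1} and \eqref{F2} hold locally if $\kappa$ is Lipschitz and $g^{ij}\in C^{1,\om}$.

\begin{theorem}\label{main}
Let $\om$ be a modulus. If
\begin{equation}\label{V}
\int_0^1\frac{dt}{\sqrt{t\om(t)}}=\infty,
\end{equation}
then for every $F$ satisfying \eqref{F1} and \eqref{F2}, all minimizers of $\F$ are locally Lipschitz. If \eqref{V} fails, then there is an integrand $\sqrt{1+\alpha(x)|p|^2}$ satisfying \eqref{F1} and \eqref{F2} which has a discontinuous minimizer.
\end{theorem}

For $\om(t)\simeq t|\log t|^\gamma$, condition \eqref{V} means $\gamma\le2$. The two halves of Theorem \ref{classical} correspond to $\gamma=0$ and $\gamma=4$. In particular, regularity holds for metrics with log-Lipschitz first derivatives. Once a minimizer is Lipschitz, it is $C^{1,\beta}$ by the De Giorgi-Nash theorem. The first half of Theorem \ref{main} is a consequence of the following estimate.

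\begin{theorem}\label{grad}
Assume \eqref{F1}, \eqref{F2} and \eqref{V}. Let $u$ be a minimizer, and let $B_r(x_0)\Subset\Om$ with $r\le1$. Then $u$ is Lipschitz on $B_{r/2}(x_0)$, and for almost every $x\in B_{r/2}(x_0)$
\begin{equation}\label{est}
\int_{1/\br{Du(x)}}^1\frac{dt}{\sqrt{t\om(t)}}\le C\Big(1+\frac1r\osc_{B_r(x_0)}u\Big),
\end{equation}
where $C$ depends only on $n$ and $L$.
\end{theorem}

For $\om(t)=t$, \eqref{est} is the exponential bound of \cite{BDM}. For $\om(t)\simeq t\log^2t$, it is a doubly exponential bound. For every $\om$ satisfying \eqref{V}, it is optimal up to the value of $C$ (Remark \ref{optimal}). Condition \eqref{V} is V\'azquez's condition \cite{Va} for the strong maximum principle for $\Delta f\le\om(f)$, and \eqref{est} has the shape of Julin's Harnack inequality \cite{Ju}. Neither result is used below, since the natural unknown $\nu=1/\br{Du}$ lives on a graph with uncontrolled curvature and satisfies no pointwise inequality of this kind.

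Our main step is an energy inequality for a function $w$ of $\nu$, which replaces $\log\br{Du}$. To prove it, we mollify the coefficients on the set $\{\nu<s\}$ at the scale $\de$ given by $\de\om(\de)=s^2$. The mollified part is differentiated, and the remainder is left in divergence form. We then integrate the resulting inequalities in $s$. Letting the scale of mollification depend on a parameter of the estimate is an idea familiar from the work of Colombini-De Giorgi-Spagnolo \cite{CDS} on hyperbolic equations, where the parameter is the frequency. Once the energy inequality is available, we bound the integral of $w$ by the method of \cite{BDM}, and its supremum by De Giorgi's iteration.

\section{Preliminaries}

Unless stated otherwise, $\om$ is a modulus satisfying \eqref{V}. By concavity, $\om(t)/t$ is nonincreasing, so $\om(t)\ge t$ on $[0,1]$. For $s\in(0,1]$, define $\de(s)\in(0,1]$ and $q(s)$ by
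$$\de(s)\,\om(\de(s))=s^2,\qquad q(s)=\om(\de(s))=\frac{s^2}{\de(s)}.$$
Since $q(s)/s=\sqrt{\om(\de(s))/\de(s)}$, we have
\begin{equation}\label{q}
\de(s)\le s\le q(s)\le1,\qquad q(s)\text{ is nondecreasing},\qquad q(s)/s\text{ is nonincreasing}.
\end{equation}
Let $\Psi(s)=\int_s^1dt/q(t)$. The substitution $t=\sqrt{\de\om(\de)}$ satisfies $dt\ge\frac12\sqrt{\om(\de)/\de}\,d\de$. Together with \eqref{q}, this gives
\begin{equation}\label{Psi}
\frac12\int_s^1\frac{dt}{\sqrt{t\om(t)}}\le\frac12\int_{\de(s)}^1\frac{d\de}{\sqrt{\de\om(\de)}}\le\Psi(s)\le\log\frac1s.
\end{equation}
Hence $\Psi$ is a decreasing $C^1$ bijection from $(0,1]$ onto $[0,\infty)$.

If $S$ is a symmetric matrix with $\pm S\le G(p)$, then
\begin{equation}\label{CS}
|S\xi\cdot\eta|^2\le\big(G(p)\xi\cdot\xi\big)\big(G(p)\eta\cdot\eta\big)\qquad\text{for all }\xi,\eta\in\R^n.
\end{equation}
For a unit vector $\xi$ we have $G(t\xi)\xi\cdot\xi=(1+t^2)^{-3/2}$ and $G(t\xi)\le(1+t^2)^{-1/2}I$. Therefore
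\begin{equation}\label{ray}
\pm S\le G(t\xi)\quad\text{implies}\quad|S\xi|\le(1+t^2)^{-1}.
\end{equation}

Until the end of Section 4 we work with smooth data. Let $U\subset\R^n$ be an open ball, and let $A=(A^i)(x,p)$ and $b(x,p)$ be smooth on $\overline U\times\R^n$. Suppose that the matrix $a=(a^{ij})=(A^i_{p_j})$ is symmetric and that, for some $\La\ge1$,
\begin{equation}\label{A}
A(x,0)=0,\qquad\La^{-1}G(p)\le a(x,p)\le\La G(p),\qquad\pm a_{x_k}(x,p)\le\La G(p),
\end{equation}
\begin{equation}\label{b}
\begin{gathered}
|b|\le\La,\qquad|b_p\cdot\xi|^2\le\La^2\br p^{-1}G(p)\xi\cdot\xi,\\
|b(x,p)-b(y,p)|\le\La\big(\om(|x-y|)+\br p^{-1}\big).
\end{gathered}
\end{equation}
Let $u\in C^\infty(U)\cap C^1(\overline U)$ be a solution of
\begin{equation}\label{eq}
a^{ij}(x,Du)\,u_{ij}=b(x,Du).
\end{equation}
Integrating \eqref{A} along rays and using \eqref{ray}, we get
\begin{equation}\label{coer}
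|A|+|A_x|\le C,\qquad A(x,p)\cdot p\ge\La^{-1}\frac{|p|^2}{\br p}\ge\La^{-1}(\br p-1).
\end{equation}
Consequently,
\begin{equation}\label{div}
h:=\dv\big(A(x,Du)\big)=b+A^i_{x_i}\qquad\text{satisfies}\qquad|h|\le C.
\end{equation}

Let $M$ be the graph of $u$. We identify functions on $M$ with functions on $U$, and set
$$v=\br{Du},\qquad\nu=\frac1v,\qquad N=\nu Du,\qquad\gamma^{ij}=\de_{ij}-N_iN_j,\qquad d\mu=v\,dx,\qquad w=\Psi(\nu).$$
Thus $(\gamma^{ij})=vG(Du)$ is the inverse of the induced metric, and $\mu$ is the area measure of $M$. The gradient $\na$ and the second fundamental form $\II$ of $M$ satisfy
\begin{equation}\label{nabla}
|\na f|^2=\gamma^{ij}f_if_j,\qquad\nu|Df|\le|\na f|\le|Df|,\qquad|\II|^2=\nu^2\gamma^{ij}\gamma^{kl}u_{ik}u_{jl}.
\end{equation}

The mean curvature of $M$ is not under control. So we derive the Sobolev inequality from a calibration, as is customary for parametric minimizers (compare \cite[Section 2]{Y}).

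\begin{lemma}\label{Sob}
For every Lipschitz function $\phi$ with compact support in $U\cap\{|u|<1\}$,
$$\Big(\int|\phi|^{\frac n{n-1}}d\mu\Big)^{\frac{n-1}n}\le C\int|\na\phi|\,d\mu.$$
\end{lemma}

\begin{proof}
On the convex set $Z=U\times(-1,1)$, consider the vector field
$$X(x,z)=\big(-A(x,Du(x)),\ 1+\sup|h|+zh(x)\big).$$
It is smooth and divergence free, and $|X|\le C$. By \eqref{coer}, its upward normal component on $M\cap Z$ is at least $\nu(A\cdot Du+1)\ge\La^{-1}$.

Let $S\Subset M\cap Z$ be a smooth domain. By the isoperimetric theorem for integral currents \cite[4.2.10]{Fe}, there is a compactly supported integral current $T$ with $\p T=\p S$ and $\mathbf M(T)\le C\,\Hm^{n-1}(\p S)^{n/(n-1)}$. After projecting onto the convex hull of $\overline S$, we may assume $\spt T\subset Z$. The $n$-form dual to $X$ is exact on $Z$, so $X$ has the same flux through $S$ and $T$. Hence
$$\La^{-1}\Hm^n(S)\le C\,\mathbf M(T)\le C\,\Hm^{n-1}(\p S)^{\frac n{n-1}}.$$
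The coarea formula turns this isoperimetric inequality into the assertion.
\end{proof}

\noindent\textbf{Convention.} Repeated indices are summed. The symbol $\p_k$ denotes the total derivative in $x_k$, while the subscripts $x_k$ and $p_k$ denote partial derivatives of the coefficients. In Sections 2--4, $C$ depends only on $n$ and $\La$.

\section{Integral estimates for the function $w$}

\begin{lemma}\label{weak}
Let $s\in(0,1]$ and $q=q(s)$. Let $\psi\ge0$ be a Lipschitz function with compact support in $U$ which vanishes on $\{\nu\ge s\}$. Then
\begin{equation}\label{weakineq}
-\int va^{ij}\nu_j\psi_i\,d\mu\le C\int\Big(q\nu|D\psi|+\frac{q^2}{s^2}\nu\psi+|\na\nu|\psi\Big)d\mu.
\end{equation}
\end{lemma}

\begin{proof}
We expand the identity $\p_i\p_k\big(A^i(x,Du)\big)=\p_k\p_i\big(A^i(x,Du)\big)$. The terms $A^i_{x_ix_k}$ cancel, and by \eqref{eq} we are left with
$$\p_i(a^{ij}u_{jk})=\p_k\big(b(x,Du)\big)+a^{ij}_{x_i}u_{jk}-a^{ij}_{x_k}u_{ij}.$$
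Since $v_j=N_ku_{jk}$ and $\p_iN_k=\nu\gamma^{kl}u_{il}$, it follows that
$$\p_i(a^{ij}v_j)=\nu a^{ij}\gamma^{kl}u_{jk}u_{il}+N_k\p_k\big(b(x,Du)\big)+a^{ij}_{x_i}v_j-N_ka^{ij}_{x_k}u_{ij}.$$
By \eqref{A}, \eqref{CS} and \eqref{nabla}, the first term on the right is at least $\La^{-1}|\II|^2$. The last two terms are bounded in absolute value by $C\nu|\na v|$ and $C|\II|$, respectively. Hence
\begin{equation}\label{Jac}
\p_i(a^{ij}v_j)\ge\La^{-1}|\II|^2-C|\II|-C\nu|\na v|+N_k\p_k\big(b(x,Du)\big).
\end{equation}

Let $\pi$ be the nearest point projection onto $\overline U$, let $\varrho$ be a standard mollifier supported in $B_1$, and let $\de=\de(s)$. Put
$$b^\de(x,p)=\int b\big(\pi(x-\de y),p\big)\varrho(y)\,dy,\qquad E(x)=(b-b^\de)(x,Du(x)).$$
On the set $\{\nu\le s\}$ we have $\om(\de)+\nu\le2q$ by \eqref{q}. So on this set \eqref{b} gives
\begin{equation}\label{moll}
|E|\le Cq\le C,\qquad|b^\de_x|\le C\frac q\de=C\frac{q^2}{s^2},\qquad|b^\de_p\cdot Dv|\le\La\nu|\na v|.
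\end{equation}
Now we write
$$N_k\p_k\big(b(x,Du)\big)=N\cdot b^\de_x+b^\de_p\cdot Dv+\dv(EN)-E\dv N,$$
and note that $|\dv N|\le\sqrt n\,|\II|$. We insert this into \eqref{Jac}. The terms linear in $|\II|$ are absorbed by $\La^{-1}|\II|^2$ at the cost of a constant. Since $q/s\ge1$, we obtain
$$\p_i\big(a^{ij}v_j-EN_i\big)\ge-C\frac{q^2}{s^2}-C\nu|\na v|\qquad\text{on }\{\nu\le s\}.$$
Multiplying by $\psi$, integrating by parts and using $|E|\le Cq$, we get
$$\int a^{ij}v_j\psi_i\,dx\le C\int\Big(q|D\psi|+\frac{q^2}{s^2}\psi+\nu|\na v|\psi\Big)dx.$$
This is \eqref{weakineq}, because $Dv=-\nu^{-2}D\nu$ and $dx=\nu\,d\mu$.
\end{proof}

Next we combine the inequalities \eqref{weakineq} for different values of $s$. The result no longer contains $\om$ explicitly.

\begin{lemma}\label{energy}
Let $k\ge0$, and let $\z\ge0$ be a Lipschitz function on $\overline U$ such that $\spt\z\cap\{w\ge k\}$ does not meet $\p U$. Then
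\begin{equation}\label{Cacc}
\int_{\{w>k\}}\min\{1,w-k\}\,|\na w|^2\z^2\,d\mu\le C\int_{\{w>k\}}\Big(\z^2+|\na\z|^2+(w-k)\nu\z|D\z|\Big)d\mu.
\end{equation}
\end{lemma}

\begin{proof}
Let $s_0=\Psi^{-1}(k)$, so that $\{w>k\}=\{\nu<s_0\}$. For $s\in(0,s_0)$, we take $\psi=\z^2(1-\nu^2/s^2)_+$ in Lemma \ref{weak}. On $\{\nu<s\}$, \eqref{A} and \eqref{nabla} give
$$-va^{ij}\nu_j\psi_i\ge\frac{2\nu}{\La s^2}|\na\nu|^2\z^2-2\La\z|\na\nu||\na\z|,\qquad\nu|D\psi|\le\frac{2\nu}{s^2}|\na\nu|\z^2+2\nu\z|D\z|.$$
Applying Young's inequality to $q(s)|\na\nu|$, we find
\begin{equation}\label{level}
\int_{\{\nu<s\}}\frac\nu{s^2}|\na\nu|^2\z^2d\mu\le C\int_{\{\nu<s\}}\Big(\frac{q(s)^2}{s^2}\nu\z^2+q(s)\nu\z|D\z|+|\na\nu|\z(\z+|\na\z|)\Big)d\mu.
\end{equation}

We divide \eqref{level} by $q(s)^2$, integrate over $s\in(0,s_0)$, and apply Fubini's theorem. Four integrals in $s$ appear at each point with $\nu<s_0$. Two of them are immediate:
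\begin{equation}\label{I12}
\int_\nu^{s_0}\frac\nu{s^2}\,ds\le1,\qquad\int_\nu^{s_0}\frac{ds}{q(s)}=w-k.
\end{equation}
For the other two, let $\theta=\min\{1,s_0/\nu-1\}$. We claim that
\begin{equation}\label{I34}
\int_\nu^{s_0}\frac{\nu\,ds}{s^2q(s)^2}\ge\frac\theta{16\,q(\nu)^2},\qquad\int_\nu^{s_0}\frac{ds}{q(s)^2}\le\frac{2\theta}{q(\nu)}.
\end{equation}
The interval $[\nu,(1+\theta)\nu]$ lies in $[\nu,s_0]$. On it we have $s\le2\nu$ and $q(s)\le2q(\nu)$ by \eqref{q}, which proves the first inequality. For the second, note that $q(s)\ge\max\{s,q(\nu)\}$ for $s\ge\nu$. If $\theta=1$, the integral is at most $\int_0^\infty\max\{s,q(\nu)\}^{-2}ds=2/q(\nu)$. If $\theta<1$, it is at most $\theta\nu/q(\nu)^2\le\theta/q(\nu)$. This proves the claim.

Since $|\na w|=|\na\nu|/q(\nu)$, \eqref{level}--\eqref{I34} yield
$$\int_{\{w>k\}}\theta|\na w|^2\z^2d\mu\le C\int_{\{w>k\}}\Big(\z^2+(w-k)\nu\z|D\z|+\theta|\na w|\z(\z+|\na\z|)\Big)d\mu.$$
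The last term is absorbed by Young's inequality, as $\theta\le1$. Finally, \eqref{I12} and $q(s)\ge s$ give $w-k\le(s_0-\nu)/\nu$. So $\theta\ge\min\{1,w-k\}$, and \eqref{Cacc} follows.
\end{proof}

For the next two lemmas we fix the normalization
\begin{equation}\label{norm}
0\in U,\qquad u(0)=0,\qquad w\le k_0\ \text{ on }\ \p U\cap\overline{B_1},
\end{equation}
where $k_0\ge0$ and the last set may be empty. Then Lemma \ref{energy} applies to every $k\ge k_0+1$ and every $\z$ supported in $\overline{B_1}$. We put
$$m=1+\osc_{U\cap B_1}u,\qquad f=(w-k_0-2)_+,\qquad\mathscr B_\rho=\{x\in U:\ |x|^2+u(x)^2<\rho^2\}.$$

\begin{lemma}\label{L1}
Under \eqref{norm}, we have $\int_{\mathscr B_{1/4}}f\,d\mu\le Cm$.
\end{lemma}

\begin{proof}
Below, $\z_1,\z_2,\z_3$ are cutoff functions of $x$ with values in $[0,1]$ and $|D\z_i|\le C$. They equal $1$ on $B_{3/4},B_{1/2},B_{1/4}$, and are supported in $B_1,B_{3/4},B_{1/2}$, respectively.

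First we multiply \eqref{div} by $u\z_1$ and integrate over $U$. By convexity, $\Hm^{n-1}(\p U\cap B_1)\le C$, so the boundary term is at most $Cm$. With \eqref{coer}, we get
\begin{equation}\label{area}
\mu(U\cap B_{3/4})\le Cm.
\end{equation}

Next we take $k=k_0+1$ and $\z=\z_2$ in \eqref{Cacc}. By \eqref{Psi}, $w\nu\le\nu\log(1/\nu)\le1$. Hence $\int_{U\cap B_{1/2}}|\na f|^2d\mu\le Cm$. Using $f\le\log v\le v$, \eqref{nabla}, \eqref{area} and the Cauchy-Schwarz inequality, we obtain
\begin{equation}\label{Df}
\int_{U\cap B_{1/2}}(|Df|+f)\,dx\le\int_{U\cap B_{1/2}}(|\na f|+1)\,d\mu\le Cm.
\end{equation}

Finally, following \cite{BDM}, we test \eqref{div} with $\bar uf\z_3$, where $\bar u=\max\{-1,\min\{u,1\}\}$. This function has compact support in $U$. Therefore
$$\int_{\{|u|<1\}}f\z_3\,A\cdot Du\,dx\le C\int_{U\cap B_{1/2}}(|Df|+f)\,dx.$$
Since $v\le\La A\cdot Du+1$, the lemma follows from \eqref{Df}.
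\end{proof}

\section{Mean value inequality and a priori estimate}

\begin{lemma}\label{mv}
Under \eqref{norm}, we have $f(0)\le1+C\int_{\mathscr B_{1/4}}f\,d\mu$.
\end{lemma}

\begin{proof}
Let $d\ge1$ be a constant to be chosen. For $j\ge0$, set
$$l_j=k_0+2+d(1-2^{-j}),\qquad l_j'=\frac{l_j+l_{j+1}}2,\qquad\rho_j=\frac{1+2^{-j}}8,\qquad Y_j=\frac1d\int_{\mathscr B_{\rho_j}}(w-l_j)_+d\mu.$$
Since $l_j'-l_j=2^{-j-2}d$, the set $S_j=\mathscr B_{\rho_j}\cap\{w>l_j'\}$ satisfies $\mu(S_j)\le2^{j+2}Y_j$.

Let $\z$ be a function of $\sqrt{|x|^2+u^2}$ with $0\le\z\le1$ and $|\na\z|\le C2^j$, which equals $1$ on $\mathscr B_{\rho_{j+1}}$ and vanishes outside $\mathscr B_{\rho_j}$. We apply \eqref{Cacc} with $k=l_j'$. On $\{w>l_{j+1}\}$ we have $\min\{1,w-l_j'\}\ge2^{-j-2}$. As $\nu|D\z|\le|\na\z|$ and $d\ge1$, we get
$$\int_{\{w>l_{j+1}\}}|\na w|^2\z^2d\mu\le C2^j\big(4^j\mu(S_j)+2^jdY_j\big)\le C16^jdY_j.$$
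Hence the function $\phi=\z(w-l_{j+1})_+$, which vanishes outside $S_j$, satisfies
$$\int|\na\phi|\,d\mu\le\big(C16^jdY_j\big)^{1/2}\mu(S_j)^{1/2}+C2^jdY_j\le C8^jdY_j.$$
By H\"older's inequality and Lemma \ref{Sob},
$$Y_{j+1}\le\frac1d\int\phi\,d\mu\le\frac Cd\,\mu(S_j)^{1/n}\int|\na\phi|\,d\mu\le C_016^jY_j^{1+1/n},$$
where $C_0=C_0(n,\La)$. If $Y_0\le\ep_0:=C_0^{-n}16^{-n^2}$, then $Y_j\le16^{-nj}Y_0$ by induction, so $f\le d$ on $\mathscr B_{1/8}$. The condition $Y_0\le\ep_0$ holds for $d=1+\ep_0^{-1}\int_{\mathscr B_{1/4}}f\,d\mu$.
\end{proof}

The following a priori estimate is both an interior and a global one.

\begin{theorem}\label{apriori}
Assume \eqref{A} and \eqref{b}, and let $u\in C^\infty(U)\cap C^1(\overline U)$ solve \eqref{eq}. Let $x_0\in U$, $0<r\le1$ and $k_0\ge0$, and suppose that $w\le k_0$ on $\p U\cap\overline{B_r(x_0)}$. Then
$$\Psi\Big(\frac1{\br{Du(x_0)}}\Big)\le k_0+C\Big(1+\frac1r\osc_{U\cap B_r(x_0)}u\Big).$$
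\end{theorem}

\begin{proof}
The function $r^{-1}\big(u(x_0+rx)-u(x_0)\big)$ solves \eqref{eq} with the data $A(x_0+rx,p)$ and $rb(x_0+rx,p)$. Since $r\le1$, these data satisfy \eqref{A} and \eqref{b} with the same $\La$ and $\om$. So we may assume $r=1$ and \eqref{norm}. Lemmas \ref{L1} and \ref{mv} then give $w(0)\le k_0+3+Cm$.
\end{proof}

\section{Regular and singular minimizers}

Let $F$ satisfy \eqref{F1} and \eqref{F2}. Subtracting $F(x,0)$, we may assume $F(x,0)=0$. In this section, $C$ depends only on $n$ and $L$. By \eqref{F1} and \eqref{ray}, $F_p$ is bounded and Lipschitz in $(x,p)$, with constants at most $C$. Moreover, $F_p(x,t\xi)$ converges as $t\to\infty$, uniformly in $x$ and in $|\xi|=1$, and the limit is $F^\infty_\xi(x,\xi)$.

Let $U\Subset\Om$ be a ball. For small $\ep\in(0,1)$, let $F^\ep$ be the standard mollification of $F$ in both variables at scale $\ep$. Then $F^\ep_p\to F_p$ uniformly on $\overline U\times\R^n$. The equation $\dv\big(F^\ep_p(x,Du)\big)=0$ is \eqref{eq} with
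\begin{equation}\label{data}
A(x,p)=F^\ep_p(x,p)-F^\ep_p(x,0),\qquad b(x,p)=-F^\ep_{x_ip_i}(x,p).
\end{equation}

\begin{lemma}\label{smoothing}
The data \eqref{data} satisfy \eqref{A} and \eqref{b} with a constant $\La=\La(n,L)$.
\end{lemma}

\begin{proof}
If $|p-p'|\le1$, then $I+p\otimes p\le3(I+p'\otimes p')$. As $G(p)=\br p^{-1}(I+p\otimes p)^{-1}$, this implies $G(p')\le6G(p)$. So \eqref{A} follows from \eqref{F1}. The function $b$ is bounded because $F_p$ is Lipschitz in $x$. Since $b_{p_j}=-a^{ij}_{x_i}$, the bound for $b_p$ follows from \eqref{A} and \eqref{CS}.

It remains to prove the last inequality in \eqref{b}. For $p\ne0$ and $\xi=p/|p|$, write
$$F_p(x,p)=F^\infty_\xi(x,\xi)-\int_{|p|}^\infty F_{pp}(x,t\xi)\xi\,dt.$$
By \eqref{F1} and \eqref{ray}, the integral is Lipschitz in $x$ with constant at most
$$L\int_{|p|}^\infty\frac{dt}{1+t^2}\le\frac{2L}{\br p}.$$
Together with \eqref{F2}, this shows that for almost all $x$ and $y$
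$$|F_{xp}(x,p)-F_{xp}(y,p)|\le C\big(\om(|x-y|)+\br p^{-1}\big).$$
Mollification preserves this inequality up to a constant factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grad}]
Let $\La$ be given by Lemma \ref{smoothing}, and let $R_0=1/(2\La^2)$. Fix $x_1\in B_{r/2}(x_0)$. Choose $R\in(rR_0/2,rR_0)$ so that $U=B_R(x_1)$ satisfies $|Du|(\p U)=0$. Then $U\Subset B_r(x_0)$, and the two traces of $u$ on $\p U$ coincide. Call this trace $\varphi$. We use the standard facts on traces in $BV$ from \cite[Chapter 3]{AFP}.

Take smooth functions $\varphi_j\to\varphi$ in $L^1(\p U)$ with values between $\inf_{B_r(x_0)}u$ and $\sup_{B_r(x_0)}u$, and take $\ep_j\to0$. By Lemma \ref{Dir} in the Appendix, there are $u_j\in C^\infty(U)\cap C^2(\overline U)$ with
$$\dv\big(F^{\ep_j}_p(x,Du_j)\big)=0\ \text{ in }U,\qquad u_j=\varphi_j\ \text{ on }\p U,\qquad\osc_Uu_j\le\osc_{B_r(x_0)}u+2R.$$
We apply Theorem \ref{apriori}, with $k_0=0$, on balls of radius $R/2$ centered in $U'=B_{R/2}(x_1)$. This gives $|Du_j|\le K$ on $U'$, where $K<\infty$ is defined by
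\begin{equation}\label{K}
\Psi\Big(\frac1{\sqrt{1+K^2}}\Big)=C\Big(1+\frac1r\osc_{B_r(x_0)}u\Big).
\end{equation}
The functions $u_j$ are uniformly bounded. Multiplying \eqref{div} by $u_j$ and using \eqref{coer}, we also see that $\int_U|Du_j|\,dx$ is bounded independently of $j$.

The function equal to $u_j$ in $U$ and to $u$ outside $U$ is a competitor for $u$. Hence
\begin{equation}\label{comp}
\F(u,U)\le\F(u_j,U)+C\|\varphi_j-\varphi\|_{L^1(\p U)}.
\end{equation}
The vector field $F^{\ep_j}_p(x,Du_j)$ is bounded and divergence free. By the Gauss-Green formula, its integral over $U$ against the measure $D(u-u_j)$ is $O(\|\varphi_j-\varphi\|_{L^1(\p U)})$. This field differs from $\sigma_j:=F_p(x,Du_j)$ by a uniformly small amount, and the measures $D(u-u_j)$ have bounded total variation. Therefore $\int_U\sigma_j\cdot dD(u-u_j)\to0$. Subtracting this from \eqref{comp} and writing $\xi=dD^su/d|D^su|$, we get
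\begin{multline}\label{Breg}
\limsup_{j\to\infty}\Big\{\int_U\big[F(x,D^au)-F(x,Du_j)-\sigma_j\cdot(D^au-Du_j)\big]dx\\
+\int_U\big[F^\infty(x,\xi)-\sigma_j\cdot\xi\big]d|D^su|\Big\}\le0.
\end{multline}

Both integrands are nonnegative by convexity. By \eqref{F1}, there is $c=c(K,L)>0$ such that
$$\big(F_p(x,p+te)-F_p(x,p)\big)\cdot e\ge c\min\{t,1\}\qquad\text{for }|p|\le K,\ |e|=1,\ t\ge0.$$
As $t\to\infty$, $F_p(x,p+te)\cdot e$ increases to $F^\infty(x,e)$. So on $U'$ the second integrand in \eqref{Breg} is at least $c$, and the first is at least $\frac c2\min\{|D^au-Du_j|^2,|D^au-Du_j|\}$. It follows that $D^su=0$ on $U'$ and that $Du_j\to D^au$ in measure on $U'$. Thus $|Du|\le K$ almost everywhere on $U'$. Since $x_1$ was arbitrary, \eqref{est} follows from \eqref{K} and \eqref{Psi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from Theorem \ref{grad}. For the second, we adapt the example of \cite{GMS}. Let $\om$ be any modulus, let $\Om=B_2$, and set
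$$\alpha(t)=1+\int_0^{|t|}\om(\tau)\,d\tau,\qquad F(x,p)=\sqrt{1+\alpha(x_1)|p|^2}.$$
Then $|\alpha'(t)-\alpha'(t')|\le2\om(|t-t'|)$ and $F^\infty(x,\xi)=\sqrt{\alpha(x_1)}\,|\xi|$. So \eqref{F1} and \eqref{F2} hold with a constant $L$ depending only on $n$. By concavity,
\begin{equation}\label{alpha}
\tfrac12|t|\om(|t|)\le\alpha(t)-1\le|t|\om(|t|).
\end{equation}
For $0<c\le1$, consider
\begin{equation}\label{uc}
u_c(x)=\int_0^{x_1}\frac{c\,dt}{\sqrt{\alpha(t)(\alpha(t)-c^2)}}.
\end{equation}
A direct computation gives $F_p(x,Du_c)=ce_1$ for $x_1\ne0$.

Suppose that \eqref{V} fails. By \eqref{alpha}, the integral \eqref{uc} converges for $c=1$, so $u_1$ is bounded and belongs to $W^{1,1}(\Om)$. Let $u=u_1+\operatorname{sign}x_1$. We have
$$F(x,p)\ge F(x,D^au)+e_1\cdot(p-D^au),\qquad F^\infty(x,\xi)\ge e_1\cdot\xi.$$
The second inequality is an equality on the jump set $\{x_1=0\}$ for $\xi=e_1$. Hence every competitor $\tilde u$ satisfies
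$$\F(\tilde u,V)-\F(u,V)\ge e_1\cdot D(\tilde u-u)(V)=0.$$
So $u$ is a discontinuous minimizer.
\end{proof}

\begin{remark}\label{optimal}
Suppose that \eqref{V} holds, and take $c=\sqrt{1-s^2}$ with $s\in(0,1)$ in \eqref{uc}. Then $u_c$ is a $C^1$ minimizer with $\br{Du_c(0)}=1/s$. By \eqref{alpha},
$$\osc_{B_1}u_c\le2\int_0^1\frac{dt}{\sqrt{s^2+t\om(t)/2}}\le2+3\int_{1/\br{Du_c(0)}}^1\frac{dt}{\sqrt{t\om(t)}},$$
and $\osc_{B_1}u_c\to\infty$ as $s\to0$. Thus, for a single integrand, the two sides of \eqref{est} are comparable along a family of minimizers with arbitrarily large oscillation.
\end{remark}

\section{Appendix}

Here we solve the Dirichlet problem that was used in the proof of Theorem \ref{grad}.

\begin{lemma}\label{Dir}
Let $U=B_R(x_1)$ with $R\le1/(2\La^2)$. Assume \eqref{V}, \eqref{A} and \eqref{b}. For each $\varphi\in C^\infty(\overline U)$, equation \eqref{eq} has a solution $u\in C^\infty(U)\cap C^2(\overline U)$ with $u=\varphi$ on $\p U$ and
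$$\min_{\p U}\varphi-R\le u\le\max_{\p U}\varphi+R.$$
\end{lemma}

\begin{proof}
By the Leray-Schauder theory \cite[Theorem 13.8]{GT}, a solution exists in $C^{2,1/2}(\overline U)$ provided that all $C^{2,1/2}(\overline U)$ solutions of
\begin{equation}\label{homotopy}
a^{ij}(x,Du)u_{ij}=tb(x,Du)\ \text{ in }U,\qquad u=t\varphi\ \text{ on }\p U,\qquad0\le t\le1,
\end{equation}
are uniformly bounded in $C^1(\overline U)$. Such solutions are smooth in $U$ by Schauder theory.

Let $\phi\in C^2(\overline U)$, and put $\phi_\pm=\phi\pm\lambda(R^2-|x-x_1|^2)$, where $2\lambda>\|D^2\phi\|_\infty$. Since $n\ge2$, the trace of $a(x,p)$ is at least $\La^{-1}\br p^{-1}$. Hence
\begin{equation}\label{barrier}
\mp a^{ij}(x,D\phi_\pm)(\phi_\pm)_{ij}\ge\frac{2\lambda-\|D^2\phi\|_\infty}{\La(1+\|D\phi\|_\infty+2\lambda R)}.
\end{equation}
If the right-hand side exceeds $\La$, then $u-\phi_+$ has no interior maximum and $u-\phi_-$ has no interior minimum, because $|tb|\le\La$.

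As $\lambda\to\infty$, the right-hand side of \eqref{barrier} tends to $1/(\La R)\ge2\La$. Taking $\phi=t\varphi$, we find a constant $\lambda$, independent of $t$ and $u$, with
$$|u-t\varphi|\le\lambda(R^2-|x-x_1|^2).$$
This bounds $\sup_U|u|$ and $\sup_{\p U}|Du|$. The function $tb$ satisfies \eqref{b}, so Theorem \ref{apriori} with $r=1$ bounds $w$ on $U$. By \eqref{V} and \eqref{Psi}, this bounds $\sup_U|Du|$, and existence follows.

Finally, if $\phi$ is constant and $\lambda=1/R$, the right-hand side of \eqref{barrier} equals $2/(3\La R)>\La$. The choices $\phi=\max_{\p U}\varphi$ and $\phi=\min_{\p U}\varphi$ give the stated bounds on $u$.
\end{proof}

\end{document}
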